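\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*),leftmargin=*}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bbone}{\mathbf{1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
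\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\CAT}{\mathcal{C}\mathit{AT}}
\newcommand{\TriaCAT}{\mathcal{T}\mathit{riaCAT}}
\newcommand{\PTriaCAT}{\mathcal{P}\mathit{TriaCAT}}
\newcommand{\TriaDER}{\mathcal{T}\mathit{riaDER}}
\newcommand{\DERst}{\mathcal{D}\mathit{ER}_{\mathrm{St,strong,ex}}}
\newcommand{\xto}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dia}{dia}

\title{The rigidity of canonical triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Groth, strong stable derivators lift to the $2$-category of triangulated categories. We prove a converse which assumes no compatibility at all: a derivator is strong and stable as soon as each of its values admits some pretriangulation. Lifts are unique up to unique isomorphism, and a morphism lifts, necessarily uniquely, if and only if it is exact. The reason is that an arbitrary pretriangulation on $\D(A\times[1])$ induces the canonical triangulation on $\D(A)$.

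Two natural strengthenings are shown to fail. No set of values detects strongness, and there is a strong stable derivator whose value at every non-empty homotopy finite category carries a non-canonical triangulation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The familiar triangulations on derived categories and on the stable homotopy category are inherited from stable homotopy theories. Stability is a \emph{property} of a homotopy theory, whereas a triangulation is a \emph{structure} on a category, and the category does not determine it. Heller parametrized the pretriangulations with a given suspension \cite{heller}, and Balmer gave examples with arbitrarily many triangulations \cite{balmer}. It has recently been shown that a triangulated category may also carry pretriangulations which violate the octahedral axiom \cite{cillsz,he-le}.

Derivators are a convenient setting in which to compare the property with the structure. Each value $\D(A)$ of a strong stable derivator has a \emph{canonical triangulation} \cite{franke,maltsiniotis,groth:ptstab}. Groth proved that exact morphisms of such derivators induce exact functors \cite[Thm.~10.6]{groth:can}, and that the canonical triangulations assemble to a lift
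\begin{equation}\label{eq:lift}
\vcenter{\xymatrix{
&\TriaCAT\ar[d]\\
\Cat\op\ar[r]_-{\D}\ar@{-->}[ru]&\CAT
}}
\end{equation}
to the $2$-category of triangulated categories \cite[Thm.~10.14]{groth:can}. The uniqueness statement of that paper \cite[Rmk.~10.9]{groth:can} compares two outcomes of the same construction, obtained from different choices of Kan extensions. It does not say which derivators admit a lift, whether there are other lifts, or which morphisms respect them.

In this paper we answer these three questions. A derivator is strong and stable if and only if each of its values admits a pretriangulation (Theorem~\ref{thm:recognition}). Here the pretriangulations may be unrelated to each other, their suspension functors are arbitrary, and the octahedral axiom is not required. Any pretriangulation on $\D(A\times[1])$ restricts to the constant diagrams, and the result is isomorphic to the canonical triangulation on $\D(A)$ (Theorem~\ref{thm:rigid}). A morphism $F$ of strong stable derivators is exact if and only if the single functor $F_{[1]}$ is exact for some choice of pretriangulations (Theorem~\ref{thm:morphisms}). Finally, the forgetful $2$-functor
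\[
\TriaDER\to\DERst
\]
from derivators equipped with a lift to strong stable derivators, exact morphisms, and all natural transformations is a $2$-equivalence (Theorem~\ref{thm:main}). Thus for derivators, being triangulated is a property. In particular, the lift \eqref{eq:lift} is unique up to unique isomorphism.

One would like to go further in two directions: to test strongness on $\D([1])$ alone, or at least on finite shapes, and to prove uniqueness on $\D([1])$ itself and not just on its constant diagrams. Both statements are false. For every cardinal $\kappa$ there is a stable derivator which is not strong, although it agrees with a strong one on all categories with at most $\kappa$ morphisms (Theorem~\ref{thm:no-set}). Moreover, there is a strong stable derivator $\D$ such that, for every non-empty homotopy finite $A$, the category $\D(A)$ has a triangulation whose suspension is not isomorphic to $\Sigma$ (Theorem~\ref{thm:exotic}).

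Apart from \cite{groth:can}, the closest earlier work is Keller's theory of morphic enhancements \cite[App.~C]{krause}, which goes back to \cite{keller} and was developed by Chen and Le \cite{chen-le}. There one is given two triangulated categories and a recollement of \emph{exact} functors modelled on those relating $\D(\bbone)$ and $\D([1])$, and one deduces the analogue of strongness and a functorial description of the triangles. Our starting point is that this exactness hypothesis is automatic: the three relevant subcategories of $\D([1])$ form a triangle of recollements in the sense of Iyama, Kato, and Miyachi \cite{ikm} for \emph{every} pretriangulation (Proposition~\ref{prop:three}). Once this is known, the arguments of Keller and Chen--Le become available, and we indicate where we follow them. Stable derivators which are not strong were constructed by Lagkas-Nikolos \cite{lagkas}, using a different method.

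The paper is organized as follows. In \S\ref{sec:approx} we prove two lemmas on pretriangulated categories. In \S\ref{sec:arrows} we apply them to $\D([1])$ and characterize strong stable derivators. In \S\ref{sec:comparison} we attach comparison maps to pointed morphisms, and in \S\ref{sec:unique} these yield the uniqueness theorems. The two counterexamples occupy \S\S\ref{sec:no-set}--\ref{sec:exotic}.

\textbf{Prerequisites.} We use the basic theory of derivators as in \cite{groth:ptstab,gps}, with the conventions of \cite{groth:can}. Derivators are defined on all small categories and satisfy (Der1)--(Der4), and $\bbone$ is the terminal category. A derivator is \emph{strong} if $\dia\colon\D(A\times[1])\to\D(A)^{[1]}$ is full and essentially surjective for all $A$. A morphism of pointed derivators is \emph{pointed} if it preserves zero objects. A morphism of stable derivators is \emph{exact} if and only if it is pointed and sends cocartesian squares to cocartesian squares \cite[Prop.~3.9, Prop.~9.8]{groth:can}. Exact morphisms preserve finite coproducts and commute with cones up to natural isomorphism \cite[Prop.~9.2, Prop.~9.6]{groth:can}.

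\section{Reflections in pretriangulated categories}
\label{sec:approx}

In this section we fix terminology and record how reflections and coreflections give rise to distinguished triangles. We take care to avoid the octahedral axiom.

\begin{defn}
A \textbf{pretriangulation} on an additive category $\cT$ consists of an autoequivalence $T$ and a class of distinguished triangles $X\to Y\to Z\to TX$ satisfying Verdier's axioms (TR1)--(TR3). An \textbf{exact structure} on an additive functor $F$ between pretriangulated categories is a natural isomorphism $\tau\colon FT\to TF$ such that $(Ff,Fg,\tau\circ Fh)$ is distinguished whenever $(f,g,h)$ is. Two pretriangulations on $\cT$ are \textbf{isomorphic} if the identity functor admits an exact structure from one to the other.
\end{defn}

When we say that a category admits a pretriangulation, we include the property of being additive. The letter $\Sigma$ is reserved for canonical suspensions. A natural transformation is \textbf{exact} if it commutes with the exact structures, and $\PTriaCAT$ is the resulting $2$-category of pretriangulated categories.

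We freely use the long exact sequences of representable functors and their usual consequences \cite[\S1.1]{neeman}. In particular, a distinguished triangle is determined up to isomorphism by its first map, and monomorphisms and epimorphisms split. Adjoints of exact functors admit exact structures; the proof of this in \cite[Lem.~5.3.6]{neeman} only needs (TR1)--(TR3).

For a full subcategory $\cU\subseteq\cT$ we put
\[
\cU^\perp=\{X\mid\Hom(\cU,X)=0\}\qquad\text{and}\qquad{}^\perp\cU=\{X\mid\Hom(X,\cU)=0\}.
\]
These subcategories do not depend on the pretriangulation, and they are closed under extensions. A \textbf{$\cU$-coreflection} of $X$ is a map $p\colon U\to X$ with $U\in\cU$ such that $\Hom(U',p)$ is bijective for all $U'\in\cU$. \textbf{Reflections} are defined dually.

The first half of the next proof is the triangulated form of Wakamatsu's lemma; compare \cite[Lem.~2.1]{jorgensen}. Note that $\cU$ need not be closed under $T$ or $T^{-1}$.

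\begin{lem}\label{lem:wakamatsu}
Let $\cT$ be pretriangulated and let $\cU\subseteq\cT$ be closed under extensions. If $p\colon U\to X$ is a $\cU$-coreflection and $q\colon X\to V$ is a $\cU^\perp$-reflection, then there is a distinguished triangle $U\xto{p}X\xto{q}V\to TU$.
\end{lem}
\begin{proof}
Choose a distinguished triangle $U\xto{p}X\xto{g}Z\xto{h}TU$. We first show that $Z\in\cU^\perp$. Given $f\colon U'\to Z$ with $U'\in\cU$, choose a distinguished triangle $U\xto{i}E\to U'\xto{hf}TU$. By (TR2) and (TR3) there is a map $e\colon E\to X$ with $ei=p$. Since $E\in\cU$ we can write $e=pe'$, and then $e'i=\id_U$. Thus $i$ splits and $hf=0$. Hence $f$ factors through $g$, therefore through $gp$, and so $f=0$.

It follows that $g=kq$ for some $k\colon V\to Z$. As $qp=0$, we also have $q=lg$ for some $l\colon Z\to V$, and $lk=\id_V$ since $q$ is a reflection. The idempotent $\epsilon=\id_Z-kl$ satisfies $\epsilon g=0$, so that $\epsilon=rh$ for some $r\colon TU\to Z$. Write $hr=Tm$ with $m\colon U\to U$. From $Tp\circ h=0$ we get $pm=0$, and hence $m=0$. Therefore $\epsilon=\epsilon^2=rhrh=0$, and $k$ is an isomorphism.
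\end{proof}

The second lemma is standard; see \cite[1.1.9--1.1.10]{bbd}.

\begin{lem}\label{lem:unique}
Let $U\xto{p}X\xto{q}V\xto{d}TU$ be distinguished and let $\Hom(TU,V')=0$.
\begin{enumerate}
\item If also $\Hom(U,V')=0$, then $q^\ast\colon\Hom(V,V')\to\Hom(X,V')$ is bijective.
\item Let $U'\xto{p'}X'\xto{q'}V'\xto{d'}TU'$ be distinguished. If $f,g,h$ are maps with $gp=p'f$ and $hq=q'g$, then $d'h=Tf\circ d$.
\end{enumerate}
In particular, if $\Hom(TU,V)=0$, then $d$ is determined by $p$ and $q$.
\end{lem}
\begin{proof}
The long exact sequence gives (i), and it shows that $q^\ast$ is injective in any case. Hence in (ii) the map $h$ agrees with the one provided by (TR3).
\end{proof}

\section{Pretriangulations on categories of coherent morphisms}
\label{sec:arrows}

In this section we show that every pretriangulation on $\D([1])$ respects the basic adjunctions between $\D(\bbone)$ and $\D([1])$, and we deduce the characterization of strong stable derivators.

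If $\D([1])$ has a zero object, then so does $\D(\bbone)$, because $0^\ast$ has adjoints on both sides. We may therefore confine ourselves to pointed derivators.

\begin{con}\label{con:three}
Let $\D$ be a pointed derivator and let $\pi\colon[1]\to\bbone$ be the projection. The functors $L=1_!$, $P=\pi^\ast$, and $R=0_\ast$ from $\D(\bbone)$ to $\D([1])$ are fully faithful and send $x$ to $(0\to x)$, $(x=x)$, and $(x\to0)$. Their essential images are
\[
\cL=\{X\mid X_0\cong0\},\qquad\cP=\{X\mid \dia X\text{ is invertible}\},\qquad\cR=\{X\mid X_1\cong0\}.
\]
Together with the cone and fiber functors they form a string of adjunctions
\[
C\dashv L\dashv1^\ast\dashv P\dashv0^\ast\dashv R\dashv\mathrm{Fib},
\]
and $\Sigma\cong CR$; see \cite[\S3]{groth:ptstab}. These adjunctions underlie adjunctions of derivators between $\D$ and $\D^{[1]}$. They give
\begin{equation}\label{eq:perp}
\cL^\perp=\cR={}^\perp\cP\qquad\text{and}\qquad\cP^\perp=\cL={}^\perp\cR.
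\end{equation}

All three subcategories are reflective and coreflective. A map with source in $\cL$ (respectively $\cP$) is a coreflection if and only if it is inverted by $1^\ast$ (respectively $0^\ast$). A map with target in $\cL$, $\cP$, or $\cR$ is a reflection if and only if it is inverted by $C$, $1^\ast$, or $0^\ast$, respectively.
\end{con}

\begin{defn}
Let $\D$ be a pointed derivator.
\begin{enumerate}
\item An \textbf{elementary sequence} is a sequence $Y'\xto{a}Y\xto{b}Y''$ in $\D([1])$ with $Y'\in\cL$, $Y\in\cP$, and $Y''\in\cR$, such that $a_1$ and $b_0$ are invertible.
\item A \textbf{cone sequence} is a sequence $Y\xto{p}X\xto{q}Z$ in $\D([1])$ such that $p$ is a $\cP$-coreflection and $q$ is an $\cL$-reflection.
\end{enumerate}
\end{defn}

In an elementary sequence, $a$ is both an $\cL$-coreflection and a $\cP$-reflection, while $b$ is both a $\cP$-coreflection and an $\cR$-reflection. Hence a map between the first terms of two elementary sequences extends uniquely to the sequences. There is a natural elementary sequence $Lx\to Px\to Rx$, so that every object of $\cL$, $\cP$, or $\cR$ occurs in an elementary sequence. A cone sequence looks like
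\[
(X_0=X_0)\to(X_0\to X_1)\to(0\to CX).
\]

\begin{prop}\label{prop:three}
Let $\D$ be a derivator, and let $\D([1])$ be endowed with an arbitrary pretriangulation.
\begin{enumerate}
\item We have ${}^\perp\cL=\cP=\cR^\perp$.
\item The subcategories $\cL$, $\cP$, and $\cR$ are closed under extensions, $T$, and $T^{-1}$.
\item Every elementary sequence extends to a distinguished triangle by a unique map $\partial\colon Y''\to TY'$. This map is an $\cL$-reflection, and it is natural in the sequence.
\item Every cone sequence extends to a distinguished triangle by a unique map $d\colon Z\to TY$, and this map is natural in the sequence.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{eq:perp}, $\cL$ and $\cR$ are closed under extensions. Lemma~\ref{lem:wakamatsu} for $\cU=\cL$ shows that elementary sequences extend to distinguished triangles.

Next we claim that $\cP={}^\perp\cL\cap\cR^\perp$. One inclusion follows from \eqref{eq:perp}. Let $X$ lie in the intersection and let $f=\dia X$. Applying $\Hom(X,-)$ and $\Hom(-,X)$ to a distinguished triangle on $Lz\to Pz\to Rz$, we obtain exact sequences
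\[
0\to\Hom(X_1,z)\xto{f^\ast}\Hom(X_0,z),\qquad0\to\Hom(z,X_0)\xto{f_\ast}\Hom(z,X_1).
\]
So $f$ is both epic and monic. The same holds for $Pf$, since $P$ has adjoints on both sides. As $\D([1])$ is pretriangulated, $Pf$ is invertible, and hence so is $f$.

In particular, $\cP$ is closed under extensions. Lemma~\ref{lem:wakamatsu} for $\cU=\cP$ now shows that every cone sequence $Y\to X\to Z$ extends to a distinguished triangle. If $X\in{}^\perp\cL$, then $Z\cong0$ and $X\cong Y\in\cP$. The dual argument, which interchanges $\cL$ and $\cR$, completes the proof of (i).

Consider an elementary sequence $Y'\xto{a}Y\xto{b}Y''$. Since $b$ is the first map of a cone sequence, the third object of a distinguished triangle on $b$ lies in $\cL$. By rotation, this object is isomorphic to $TY'$. Hence $T\cL\subseteq\cL$, and dually $T^{-1}\cR\subseteq\cR$. Together with (i) these inclusions give
\[
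T^{-1}\cP\subseteq{}^\perp\cL=\cP\qquad\text{and}\qquad T\cP\subseteq\cR^\perp=\cP.
\]
Thus $\cP$ is closed under $T$ and $T^{-1}$, and so are its orthogonals $\cL$ and $\cR$. This proves (ii). The remaining assertions in (iii) and (iv) follow from (ii), \eqref{eq:perp}, and Lemma~\ref{lem:unique}; to see that $\partial$ is a reflection, apply the lemma to the rotated triangle $(b,\partial,-Ta)$.
\end{proof}

\begin{con}\label{con:induced}
By Proposition~\ref{prop:three}, a pretriangulation on $\D([1])$ restricts to $\cP$. Transport along $P\colon\D(\bbone)\simeq\cP$ yields the \textbf{induced pretriangulation} on $\D(\bbone)$. It makes $P$ exact, and hence also the adjoints $0^\ast$ and $1^\ast$.
\end{con}

For the second assertion below we follow \cite[Thm.~C.1]{krause} and \cite[Thm.~A]{chen-le}. We give the argument because the octahedral axiom is not at our disposal.

\begin{prop}\label{prop:stable}
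Let $\D$ be a derivator such that $\D([1])$ admits a pretriangulation. Then $\D$ is stable, and $\dia\colon\D([1])\to\D(\bbone)^{[1]}$ is full and essentially surjective.
\end{prop}
\begin{proof}
The maps $\partial\colon Rx\to TLx$ are $\cL$-reflections and are natural in $x$. Hence $TL\cong LCR\cong L\Sigma$. Since $T$ restricts to an autoequivalence of $\cL$, the functor $\Sigma$ is an equivalence. A pointed derivator with this property is stable \cite[Thm.~7.1]{gps}.

Given $f\colon x\to y$ in $\D(\bbone)$, we choose a distinguished triangle
\[
Lx\xto{(a,-Lf)}Px\oplus Ly\xto{(g,h)}X\to TLx
\]
and apply the exact functors $0^\ast$ and $1^\ast$. The first shows that $g_0\colon x\to X_0$ is invertible. The second shows that $(g_1,h_1)$ is a cokernel of the split monomorphism $(\id,-f)\colon x\to x\oplus y$. So $h_1$ is invertible and $h_1f=g_1=\dia(X)g_0$. Thus $(g_0,h_1)$ is an isomorphism $f\cong\dia X$.

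A morphism $f\to\dia X'$ corresponds by adjunction to maps $g'\colon Px\to X'$ and $h'\colon Ly\to X'$ with $g'a=h'\circ Lf$. Then $(g',h')$ factors through $(g,h)$, so that every morphism $\dia X\to\dia X'$ lifts to $\D([1])$. For $f=\dia X'$ this and (Der2) give $X\cong X'$. Hence every object arises from our construction, and $\dia$ is full.
\end{proof}

\begin{thm}\label{thm:recognition}
The following are equivalent for a derivator $\D$.
\begin{enumerate}
\item The derivator $\D$ is strong and stable.
\item The $2$-functor $\D$ lifts to $\TriaCAT$.
\item For every $A\in\Cat$ the category $\D(A)$ admits a pretriangulation.
\end{enumerate}
\end{thm}
\begin{proof}
That (i) implies (ii) is \cite[Thm.~10.14]{groth:can}, and (ii) clearly implies (iii). If (iii) holds, then Proposition~\ref{prop:stable} applies to every shifted derivator $\D^A$, and this gives (i).
\end{proof}

\begin{warn}
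In Proposition~\ref{prop:stable} one cannot replace $\D([1])$ by $\D(\bbone)$. The category of vector spaces has a triangulation with $T=\id$, but the derivator which it represents is not stable.
\end{warn}

\section{Comparison maps for pointed morphisms}
\label{sec:comparison}

In this section we construct maps $TF\to FT$ for pointed morphisms $F$ and arbitrary suspension functors $T$. They play the role of the maps $\Sigma F\to F\Sigma$ of \cite[\S8]{groth:can}. Since $T$ is not given by Kan extensions, we define them by a universal property.

We begin by expressing exactness in terms of $\D([1])$. A square $Q\in\D(\square)$ has rows $Q^j=(Q_{0,j}\to Q_{1,j})\in\D([1])$ for $j=0,1$, and an underlying map $m_Q\colon Q^0\to Q^1$. The following criterion is well known for stable derivators.

\begin{lem}\label{lem:squares}
Suppose that $\D([1])$ admits a pretriangulation. A square $Q\in\D(\square)$ is cocartesian if and only if $C(m_Q)$ is invertible.
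\end{lem}
\begin{proof}
Let $C'Q\in\D([1])$ be the cone of $Q$ in the first coordinate. Its underlying diagram is $C(m_Q)$, and $\Hom(C'Q,Lz)\cong\Hom(Q,(1,1)_!z)$. If $Q$ is left Kan extended from $\ulcorner$, then this group vanishes, because $(1,1)_!z$ restricts to zero on $\ulcorner$. In that case $C'Q\in{}^\perp\cL=\cP$, as desired.

Conversely, let $C(m_Q)$ be invertible and consider the counit $\widetilde Q=(i_\ulcorner)_!i_\ulcorner^\ast Q\to Q$. It is invertible on $\ulcorner$. By the first part, the map $\widetilde Q^1\to Q^1$ is therefore inverted by $C$ as well as by $0^\ast$. It is invertible by Proposition~\ref{prop:three}(iv) and the five lemma, and so $\widetilde Q\cong Q$.
\end{proof}

\begin{cor}\label{cor:exact}
Suppose that $\D([1])$ and $\E([1])$ admit pretriangulations. A pointed morphism $F\colon\D\to\E$ is exact if and only if $F_{[1]}$ preserves $\cL$-reflections.
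\end{cor}
\begin{proof}
If $F$ is exact, then $CF\cong FC$, so $F$ preserves $\cL$-reflections. Conversely, if $F$ preserves $\cL$-reflections, then it preserves the class of maps inverted by $C$. Since $m_{FQ}\cong F(m_Q)$, it preserves cocartesian squares by Lemma~\ref{lem:squares}.
\end{proof}

\begin{defn}
A \textbf{partial lift} of a derivator $\D$ consists of pretriangulations on $\D(\bbone)$ and $\D([1])$ together with an exact structure $\sigma\colon1^\ast T\to T1^\ast$ on $1^\ast$.
\end{defn}

\begin{con}\label{con:psi}
Let $F\colon\D\to\E$ be a pointed morphism between derivators with partial lifts, and let $\gamma\colon1^\ast F\to F1^\ast$ be its pseudo-naturality isomorphism. The functor $F_{[1]}$ preserves $\cL$, $\cP$, $\cR$, and elementary sequences.

For $Y'\in\cL$ we choose an elementary sequence $Y'\to Y\to Y''$. Let $\partial\colon Y''\to TY'$ be its connecting map, and let $\partial^F\colon FY''\to TFY'$ be the connecting map of its image under $F$. Since $\partial^F$ is an $\cL$-reflection and $FTY'\in\cL$, there is a unique map
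\begin{equation}\label{eq:rho}
\rho^F\colon TFY'\to FTY'\qquad\text{such that}\qquad\rho^F\circ\partial^F=F\partial.
\end{equation}
Connecting maps being natural, $\rho^F$ is independent of the chosen sequence and natural in $Y'$. As $1^\ast\colon\cL\to\D(\bbone)$ is an equivalence, there is a unique natural transformation $\psi^F\colon TF_\bbone\to F_\bbone T$ such that
\begin{equation}\label{eq:psi}
\vcenter{\xymatrix@C=3.5pc{
1^\ast TFY'\ar[r]^-{1^\ast\rho^F}\ar[d]_-{T\gamma\circ\sigma}^-\cong&1^\ast FTY'\ar[d]^-{F\sigma\circ\gamma}_-\cong\\
TF1^\ast Y'\ar[r]_-{\psi^F}&FT1^\ast Y'
}}
\end{equation}
commutes for all $Y'\in\cL$. We call $\psi^F$ the \textbf{comparison map} of $F$.
\end{con}

\begin{prop}\label{prop:psi}
Comparison maps have the following properties.
\begin{enumerate}
\item For composable pointed morphisms, $\psi^{GF}=G\psi^F\circ\psi^GF$.
\item For a natural transformation $\alpha\colon F\to G$ of pointed morphisms, $\alpha T\circ\psi^F=\psi^G\circ T\alpha$.
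\item If $F_\bbone$ and $F_{[1]}$ carry exact structures $\tau_\bbone$ and $\tau_{[1]}$ for which $\gamma\colon1^\ast F\to F1^\ast$ is exact, then $\psi^F=\tau_\bbone^{-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
We first prove the corresponding identities for $\rho$, which can be checked after precomposition with connecting maps. For (i) and (ii) we have
\begin{gather*}
G\rho^F\circ\rho^G\circ\partial^{GF}=G\rho^F\circ G\partial^F=GF\partial,\\
\alpha\circ\rho^F\circ\partial^F=G\partial\circ\alpha=\rho^G\circ\partial^G\circ\alpha=\rho^G\circ T\alpha\circ\partial^F.
\end{gather*}
The last equality holds because $\alpha$ gives a morphism of elementary sequences. In (iii), uniqueness of connecting maps gives $\tau_{[1]}\circ F\partial=\partial^F$, so that $\tau_{[1]}\circ\rho^F=\id$.

These identities pass to $\psi$ by \eqref{eq:psi}. For (i) we use $\gamma^{GF}=G\gamma^F\circ\gamma^GF$, and for (ii) the compatibility of $\alpha$ with $\gamma$. For (iii) we use the exactness of $\gamma$, which says that $T\gamma\circ\sigma\circ1^\ast\tau_{[1]}=\tau_\bbone\circ F\sigma\circ\gamma$.
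\end{proof}

The formula for $d$ in the next proof is a variant of the description of standard triangles for morphic enhancements; see \cite[App.~C]{krause} and \cite[\S2]{chen-le}.

\begin{prop}\label{prop:psi-exact}
Let $F\colon\D\to\E$ be an exact morphism between derivators with partial lifts. Then $\psi^F$ is invertible, and its inverse is an exact structure on $F_\bbone$.
\end{prop}
\begin{proof}
By Corollary~\ref{cor:exact}, both $\partial^F$ and $F\partial$ in \eqref{eq:rho} are $\cL$-reflections. Hence $\rho=\rho^F$ and $\psi=\psi^F$ are invertible. The functor $F_\bbone$ preserves finite coproducts and so is additive.

Let $Y\xto{p}X\xto{q}Z\xto{d}TY$ be the distinguished triangle on a cone sequence. Its image under $1^\ast$ is a distinguished triangle whose first map is isomorphic to $\dia X$. By Proposition~\ref{prop:stable}, every distinguished triangle of $\D(\bbone)$ is isomorphic to one of this form, so that it suffices to consider these.

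Choose an elementary sequence $Y'\xto{a}Y\xto{b}Y''$. Since $p_0$ is invertible and $Y''\in\cR$, there is a map $r$ with $rp=b$. Since $TY'\in\cL$, there is a map $k$ with $kq=\partial r$. We obtain a diagram with distinguished rows,
\[
\xymatrix{
Y\ar[r]^-p\ar@{=}[d]&X\ar[r]^-q\ar[d]^-r&Z\ar[r]^-d\ar[d]^-k&TY\ar@{=}[d]\\
Y\ar[r]_-b&Y''\ar[r]_-\partial&TY'\ar[r]_-{-Ta}&TY.
}
\]
As $\Hom(TY,TY')=0$, Lemma~\ref{lem:unique} gives $d=-Ta\circ k$.

By Corollary~\ref{cor:exact}, $(Fp,Fq)$ is again a cone sequence. Let $(Fp,Fq,d')$ be its distinguished triangle. We have $Fr\circ Fp=Fb$ and $(\rho^{-1}\circ Fk)\circ Fq=\partial^F\circ Fr$, so that the same argument in $\E$ gives $d'=-TFa\circ\rho^{-1}\circ Fk$. We now evaluate at $1$, suppressing the isomorphisms $\sigma$ and $\gamma$. By \eqref{eq:psi} and the naturality of $\psi$,
\[
d'_1=-TF(a_1)\circ\psi^{-1}\circ F(k_1)=\psi^{-1}\circ F(-T(a_1)\circ k_1)=\psi^{-1}\circ F(d_1).
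\]
Thus $(F(p_1),F(q_1),\psi^{-1}\circ F(d_1))$ is isomorphic to the image of $(Fp,Fq,d')$ under $1^\ast$, and it is therefore distinguished.
\end{proof}

\section{The uniqueness of canonical triangulations}
\label{sec:unique}

We now prove the uniqueness results, starting with those which involve no coherence conditions. By \cite[Thm.~10.14]{groth:can}, the canonical triangulations provide a partial lift of every strong stable derivator.

\begin{thm}\label{thm:rigid}
Let $\D$ be a strong stable derivator and let $A\in\Cat$. Every pretriangulation on $\D(A\times[1])$ induces a pretriangulation on $\D(A)$ which is isomorphic to the canonical triangulation. More precisely, the following are equivalent for a pretriangulation on $\D(A)$.
\begin{enumerate}
\item It is isomorphic to the canonical triangulation.
\item For some pretriangulation on $\D(A\times[1])$, one of the functors $(\id\times0)^\ast$, $(\id\times1)^\ast$, and $(\id\times\pi)^\ast$ admits an exact structure.
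\end{enumerate}
\end{thm}
\begin{proof}
Replacing $\D$ by $\D^A$, we may assume that $A=\bbone$. If (i) holds, then the canonical triangulation on $\D([1])$ gives (ii). If (ii) holds, then $1^\ast$ admits an exact structure, since $1^\ast\dashv\pi^\ast\dashv0^\ast$. We obtain a partial lift of $\D$. Proposition~\ref{prop:psi-exact}, applied to the identity morphism from the canonical partial lift to this one, gives (i). Induced pretriangulations satisfy (ii) by Construction~\ref{con:induced}.
\end{proof}

\begin{cor}
Let $\D$ and $\E$ be strong stable derivators. Any equivalence of categories $\D([1])\simeq\E([1])$ which identifies the subcategories $\cP$ restricts to an exact equivalence $\D(\bbone)\simeq\E(\bbone)$.
\end{cor}
\begin{proof}
Transport the canonical triangulation of $\E([1])$ to $\D([1])$ and apply Theorem~\ref{thm:rigid}.
\end{proof}

\begin{thm}\label{thm:morphisms}
A morphism $F\colon\D\to\E$ of strong stable derivators is exact if and only if $F_{[1]}$ admits an exact structure with respect to some pretriangulations on $\D([1])$ and $\E([1])$.
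\end{thm}
\begin{proof}
The condition is necessary by \cite[Thm.~10.6]{groth:can}. Conversely, assume that it holds. Then $F_{[1]}$ preserves zero objects, so that $F$ is pointed. Let $Y\to X\to Z$ be a cone sequence. By Proposition~\ref{prop:three} and our assumption, $FY\to FX\to FZ$ extends to a distinguished triangle. Here $FY$ and $TFY$ lie in $\cP$, and $FZ$ lies in $\cL$. Hence $FX\to FZ$ is an $\cL$-reflection by Lemma~\ref{lem:unique}, and Corollary~\ref{cor:exact} applies.
\end{proof}

\begin{warn}
It is not enough that $F_\bbone$ is exact. Let $\D_K$ be the derivator of complexes over a field $K$, and let $F\colon\D_K\to\D_K$ replace a complex of diagrams by its homology with zero differential. Then $F_\bbone\cong\id$. However, $F_{[1]}$ sends the reflection $RK\to L\Sigma K$ to the zero map $RK\to L\Sigma K$, so that $F$ is not exact.
\end{warn}

\begin{defn}
A \textbf{lift} of a derivator $\D$ is a $2$-functor $\Cat\op\to\PTriaCAT$ with underlying $2$-functor $\D$. We write $\TriaDER$ for the $2$-category whose objects are lifts of arbitrary derivators, and whose $1$-cells and $2$-cells are the pseudo-natural transformations and modifications with values in $\PTriaCAT$.
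\end{defn}

Thus a lift consists of pretriangulations on all $\D(A)$ and of exact structures $\sigma_u$ on all $u^\ast$, subject to $2$-functoriality. A $1$-cell is a morphism of derivators $F$ together with exact structures $\tau_A$ on all $F_A$ such that each $\gamma_u\colon u^\ast F_B\to F_Au^\ast$ is exact. A $2$-cell is a natural transformation with exact components.

\begin{thm}\label{thm:main}
Forgetting lifts defines a $2$-functor
\[
\TriaDER\to\DERst
\]
which is surjective on objects and induces isomorphisms on all categories of morphisms. In particular, it is a $2$-equivalence.
\end{thm}
\begin{proof}
The $2$-functor is well defined by Theorems~\ref{thm:recognition} and~\ref{thm:morphisms}, and it is surjective on objects by \cite[Thm.~10.14]{groth:can}.

Fix lifts of $\D$ and $\E$. They determine partial lifts of all $\D^A$ and $\E^A$. Let $F\colon\D\to\E$ be exact, and let $F^A\colon\D^A\to\E^A$ be the shifted morphisms, which are again exact. By Proposition~\ref{prop:psi}(iii), a $1$-cell $(F,\tau)$ has to satisfy
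\begin{equation}\label{eq:tau}
\tau_A=(\psi^{F^A})^{-1}.
\end{equation}
So there is at most one $1$-cell over $F$.

Conversely, \eqref{eq:tau} defines exact structures by Proposition~\ref{prop:psi-exact}. We have to show that $\gamma_u$ is exact for every $u\colon A\to B$. Since a lift is a $2$-functor, the strict morphism $u^\ast\colon\D^B\to\D^A$, with the exact structures $\sigma_u$ and $\sigma_{u\times\id}$, satisfies the hypothesis of Proposition~\ref{prop:psi}(iii). Hence $\sigma_u$ is the inverse of $\psi^{u^\ast}$, and similarly for $\E$. By Proposition~\ref{prop:psi}(i), the composite exact structures on $u^\ast F_B$ and $F_Au^\ast$ are inverse to the comparison maps of $u^\ast F^B$ and $F^Au^\ast$. Now $\gamma_u$ underlies a natural transformation $u^\ast F^B\to F^Au^\ast$ of morphisms of derivators \cite[\S6]{groth:can}, and so it is exact by Proposition~\ref{prop:psi}(ii).

Finally, by Proposition~\ref{prop:psi}(ii) and \eqref{eq:tau}, every natural transformation between exact morphisms has exact components.
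\end{proof}

Triangulations can be twisted by automorphisms of the identity functor; see \cite{balmer}. The last part of the next corollary says that, for derivators, this accounts for all lifts with a given suspension.

\begin{cor}\label{cor:torsor}
Let $\D$ be a strong stable derivator.
\begin{enumerate}
\item Any two lifts of $\D$ are related by a unique isomorphism lying over $\id_\D$.
\item Every lift of $\D$ satisfies the octahedral axiom, i.e., takes values in $\TriaCAT$.
\item The lifts which have the same suspensions and the same $\sigma_u$ as a fixed canonical lift are in bijection with the automorphisms $\lambda$ of $\id_\D$. The lift associated to $\lambda$ has the distinguished triangles $(f,g,\lambda\circ h)$, where $(f,g,h)$ is canonically distinguished.
\end{enumerate}
\end{cor}
\begin{proof}
Statement (i) is Theorem~\ref{thm:main} for $F=\id_\D$, and it implies (ii). By (i), a lift as in (iii) is obtained from the canonical one by transport of structure along a unique automorphism $\tau$ of the morphism $\Sigma\colon\D\to\D$. Conversely, transport along any such $\tau$ gives a lift. Since $\Sigma$ is an equivalence, $\tau=\lambda\Sigma$ for a unique $\lambda$.
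\end{proof}

\section{Strongness and diagrams of bounded size}
\label{sec:no-set}

By Proposition~\ref{prop:stable}, a pretriangulation on a single value already implies stability. In this section we show that, in contrast, condition (iii) of Theorem~\ref{thm:recognition} cannot be restricted to any set of small categories. The idea is to enlarge a strong stable derivator by morphisms which only exist for large shapes.

We fix an infinite cardinal $\kappa$ and a field $K$ of characteristic zero with $|K|>2^\kappa$. We write $(-)^\vee=\Hom_\Q(-,\Q)$.

\begin{con}\label{con:bar}
Let $M\in\D_K(A)$ and $N\in\D_K(A\op)$. The bar complex $B_A(N,M)$ over $\Q$ is the direct sum totalization of the simplicial complex of vector spaces
\[
[n]\mapsto\bigoplus_{a_0\to\cdots\to a_n}N(a_n)\otimes_\Q M(a_0).
\]
It preserves quasi-isomorphisms in both variables, so that $t_A(N,M)=H_0B_A(N,M)$ is a biadditive functor on the derived categories. The two actions of $K$ make it a $K$-bimodule. It has the following properties.
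\begin{enumerate}
\item A functor $u\colon A\to B$ induces natural maps $t_A(u^\ast N,u^\ast M)\to t_B(N,M)$, compatibly with compositions and identities.
\item For $\alpha\colon u\to v$, the two resulting maps $t_A(v^\ast N,u^\ast M)\to t_B(N,M)$ agree.
\item The maps $t_A(u^\ast N,M)\to t_B(N,u_!M)$ and $t_A(N,u^\ast M)\to t_B((u\op)_!N,M)$ obtained from (i) and the adjunction units are bijective.
\item The functor $t_A$ preserves coproducts in each variable, and $t_{\coprod A_i}=\bigoplus t_{A_i}$.
\end{enumerate}
Properties (i) and (iv) hold for the bar complexes. The bar resolution of $M$ gives
\[
t_A(N,M)^\vee\cong\Hom_{\D_\Q(A)}(M,N^\vee),
\]
and the dual of the map in (i) is restriction along $u$. So (ii) is the naturality of $\alpha^\ast$ in $\D_\Q$. The first half of (iii) is the adjunction $u_!\dashv u^\ast$, as $\D_K\to\D_\Q$ is cocontinuous, and the second half follows by symmetry.

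Let $Z_A(N,M)\subseteq t_A(N,M)$ be the subspace on which the two actions of $K$ agree. All the above maps are bimodule maps, so that $Z$ inherits properties (i)--(iv).
\end{con}

\begin{lem}\label{lem:center}
If $A$ has at most $\kappa$ morphisms, then $Z_A(N,M)=0$ for all $M$ and $N$.
\end{lem}
\begin{proof}
Let $\theta\in Z_A(N,M)$ be represented by a cycle $z=\sum_in_i\otimes m_i$. This is a finite sum of homogeneous tensors, from which we omit the indexing strings of morphisms. For $\lambda\in K$ put $\lambda z=\sum\lambda n_i\otimes m_i$ and $z\lambda=\sum n_i\otimes\lambda m_i$, and choose a chain $c_\lambda$ with
\begin{equation}\label{eq:boundary}
dc_\lambda=\lambda z-z\lambda.
\end{equation}
Consider $M$ as a diagram of complexes over $\Q$. Let $M^\lambda$ be the subdiagram generated by the $m_i$, the $\lambda m_i$, and the finitely many elements of $M$ which occur in $c_\lambda$. Since we tensor over a field, $B_A(N,M^\lambda)$ is a subcomplex of $B_A(N,M)$, and \eqref{eq:boundary} holds in it.

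Each $M^\lambda$ has at most $\kappa$ elements. Hence the diagrams $M^\lambda$, with the marked elements $m_i$ and $\lambda m_i$, fall into at most $2^\kappa$ isomorphism classes. So there are $\lambda\neq\mu$ and an isomorphism $M^\lambda\cong M^\mu$ which fixes each $m_i$ and sends $\lambda m_i$ to $\mu m_i$. Applying it to \eqref{eq:boundary}, we find that $\lambda z-z\mu$ is a boundary. Thus $\lambda\theta=\theta\mu=\mu\theta$, and $\theta=0$.
\end{proof}

\begin{thm}\label{thm:no-set}
For every infinite cardinal $\kappa$ there is a stable derivator $\D$ which is not strong, but whose restriction to the categories with at most $\kappa$ morphisms agrees with that of a strong stable derivator. In particular, this restriction lifts to $\TriaCAT$, while some value of $\D$ admits no pretriangulation.
\end{thm}
\begin{proof}
The derivator $\E=\D_K\times\D_K\op$ is strong and stable. An object of $\E(A)$ is a pair $(M,N)$ with $M\in\D_K(A)$ and $N\in\D_K(A\op)$. Let $\D(A)$ have the same objects. A morphism $(M,N)\to(M',N')$ in $\D(A)$ is a triple
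\[
f\colon M\to M',\qquad g\colon N'\to N,\qquad\xi\in Z_A(N',M)^\vee,
\]
and composition is given by
\[
(f',g',\xi')\circ(f,g,\xi)=\big(f'f,\;gg',\;\xi\circ Z_A(g',\id)+\xi'\circ Z_A(\id,f)\big).
\]
Thus $\D(A)$ is a split square-zero extension of $\E(A)$. By properties (i) and (ii) of Construction~\ref{con:bar}, these categories form a prederivator $\D$ containing $\E$.

Property (iv) gives (Der1). A triple is invertible if and only if $f$ and $g$ are, which gives (Der2). By (iii), the units of $u_!\dashv u^\ast$ and the counits of $u^\ast\dashv u_\ast$ in $\E$ keep their universal properties in $\D$. Hence (Der3) holds, and the Kan extension functors of $\D$ extend those of $\E$. The mates in (Der4) are then those of $\E$, and so they are invertible. Thus $\D$ is a derivator. By Lemma~\ref{lem:center} it agrees with $\E$ on categories with at most $\kappa$ morphisms. In particular $\D$ is stable, and the morphism $j\colon\D_K\to\D$ given by $M\mapsto(M,0)$ is exact.

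Suppose that $\D$ is strong. Consider the group $G=K^\times$ as a category with one object $e\colon\bbone\to G$, and let it act on $K$ by multiplication. By \cite[Thm.~10.6]{groth:can} the functor $j_G$ is exact, so that
\[
h(M)=\Hom_{\D(G)}\big((M,0),(0,K)\big)=Z_G(K,M)^\vee
\]
is a cohomological functor on $\D_K(G)$, the derived category of $KG$. By (iv) it sends coproducts to products. By (iii) and Lemma~\ref{lem:center} it vanishes on the image of $e_!$, and hence on all shifts of the generator $KG$. Therefore $h=0$. On the other hand, $t_G(K,K)=K\otimes_{\Q G}K=K\otimes_KK$, and here the two actions of $K$ agree. Thus $h(K)=K^\vee\neq0$, a contradiction. The last assertion follows from Theorem~\ref{thm:recognition}.
\end{proof}

\section{Non-canonical triangulations on individual values}
\label{sec:exotic}

In this section we show that Theorem~\ref{thm:rigid} cannot be improved to a uniqueness statement about $\D(A\times[1])$ itself, even if the octahedral axiom is imposed. From now on $K=\Q(t)$.

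We deform the suspension by means of the derivation $d/dt$ and an almost-vanishing endomorphism. These ingredients have relatives in the literature. Rizzardo and Van den Bergh use function fields to produce exotic triangulated categories \cite{rvdb}. Almost-vanishing endomorphisms of coherent functors are used in \cite{cillsz} to perturb Heller's parameters while keeping the suspension. Pretriangulations with a modified suspension appear in \cite{dcm,he-le}.

\begin{prop}\label{prop:twist}
Let $\cT$ be a $K$-linear triangulated category with $K$-linear suspension $\Sigma$. Suppose given a non-zero $K$-linear functor $V$ from $\cT$ to vector spaces, and injective linear maps $\iota\colon\Hom_K(VY,VZ)\to\Hom(Y,Z)$, with the following properties.
\begin{enumerate}
\item The functor $V$ is full, and every automorphism of $VY$ is induced by an automorphism of $Y$.
\item We have $V\iota(\varphi)=0$ and $g\circ\iota(\varphi)\circ f=\iota(Vg\circ\varphi\circ Vf)$.
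\end{enumerate}
Then $\cT$ admits a triangulation whose suspension is not $K$-linear, and hence not isomorphic to $\Sigma$.
\end{prop}
\begin{proof}
Choose a basis of each $VY$. For $\varphi\colon VY\to VZ$, let $\dot\varphi$ be obtained by applying $d/dt$ to the entries of its matrix. For a map $f$ in $\cT$ with $Vf=\varphi$, put $\delta(f)=\iota(\dot\varphi)$. By (ii),
\[
\delta(gf)=\delta(g)f+g\delta(f),\qquad\delta(g)\delta(f)=0,\qquad\delta(\delta(f))=0.
\]
So $f\mapsto f+\delta(f)$ is an additive automorphism of $\cT$ which fixes the objects. We define an autoequivalence $T$ by $TY=\Sigma Y$ and $Tf=\Sigma f+\delta(\Sigma f)$. If $V\Sigma Y\neq0$, then $T(t\cdot\id_Y)=t\cdot\id+\iota(\id)\neq t\cdot\id$, so that $T$ is not $K$-linear.

Call $f$ \emph{rational} if the matrix of $V\Sigma f$ has entries in $\Q$. Such maps are closed under composition and satisfy $Tf=\Sigma f$. We claim that every diagram in $\cT$ whose shape is a Dynkin quiver is isomorphic to a diagram of rational maps. Its image under $V\Sigma$ is a representation of that quiver. It is therefore a direct sum of finite-dimensional indecomposables \cite{ringel-tachikawa}, and these are defined over $\Q$ \cite{gabriel}. So its matrices become rational after a change of basis at each vertex, and by (i) these changes of basis are induced by automorphisms in $\cT$. This proves the claim.

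A \emph{rational triangle} is a distinguished triangle for $\Sigma$ whose first map is rational. We declare a triangle $Y\to Z\to W\to TY$ to be \emph{$T$-distinguished} if it is isomorphic, as a triangle for $T$, to a rational one. Axiom (TR1) follows from the claim.

For (TR3), let $Y\xto{f}Z\xto{g}W\xto{h}\Sigma Y$ and $(f',g',h')$ be rational triangles, and let $bf=f'a$. Choose $c_0$ with $c_0g=g'b$ and $h'c_0=\Sigma a\circ h$, and put $e=\delta(\Sigma a)$. The Leibniz rule gives $\Sigma f'\circ e=\delta(\Sigma b)\circ\Sigma f$. Hence $\Sigma f'\circ eh=0$, and $eh=h'c_1$ for some $c_1$. Since $V$ is full, there is a map $r\colon\Sigma Y\to W$ with $V(hrh)=Vh$, and then $ehrh=eh$ by (ii). The map $c=c_0+c_1rh$ satisfies
\[
cg=g'b\qquad\text{and}\qquad h'c=\Sigma a\circ h+eh=Ta\circ h,
\]
as required. If $a$ and $b$ are invertible, then so is $c$, by the five lemma. Thus $T$-distinguished triangles are determined up to isomorphism by their first maps.

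For (TR2), consider the rational triangles $(f,g,h)$ in which $g$ is rational as well. Their rotations for $T$ and for $\Sigma$ coincide and are again rational. By the claim, every map is isomorphic to the first map of such a triangle, and also to the second map of such a triangle. Hence, up to isomorphism, the $T$-distinguished triangles are exactly these triangles, and also exactly their rotations. Since rotation preserves and reflects isomorphism of triangles, (TR2) follows.

For (TR4), it is enough to construct one octahedron on some pair isomorphic to a given composable pair $(u,v)$. Take an octahedron for $\Sigma$. It consists of distinguished triangles $(u,j,k)$, $(v,l,i)$, $(vu,m,n)$, and $(f,g,\Sigma j\circ i)$ such that
\[
fj=mv,\qquad nf=k,\qquad gm=l,\qquad ig=\Sigma u\circ n.
\]
The maps $u,v,j,f$ form a diagram of Dynkin type $D_5$. Passing to an isomorphic octahedron, we may assume that they are rational. Then all four triangles are rational, $\Sigma j=Tj$, and $\Sigma u=Tu$. So we have an octahedron for $T$.
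\end{proof}

We obtain the data $(V,\iota)$ from a suitable compact object. For a vector space $U$, we write $X\otimes U$ for the corresponding copower of $X$.

\begin{lem}\label{lem:spherical}
Let $\cT$ be a $K$-linear triangulated category with coproducts, let $X$ be a compact object with $\End(X)=S=K[s]/(s^2)$, and put $H=\Hom(X,-)$. Suppose that for every vector space $U$ there is an isomorphism
\begin{equation}\label{eq:serre}
\Hom(Y,X\otimes U)\cong\Hom_K(HY,U),
\end{equation}
natural in $Y$. Then there are $V$ and $\iota$ as in Proposition~\ref{prop:twist}.
\end{lem}
\begin{proof}
The functor $H$ takes values in $S$-modules, and $H(X\otimes U)=S\otimes U$. It is bijective on maps out of $X\otimes U$, and we claim that it is also bijective on maps into $X\otimes U$. By the Yoneda lemma, \eqref{eq:serre} has the form $f\mapsto\ell\circ Hf$ for some $\ell\colon S\otimes U\to U$. The case $Y=X$ says that $\ell$ identifies $S\otimes U$ with the coinduced module $\Hom_K(S,U)$. So composition with $\ell$ is a bijection $\Hom_S(HY,S\otimes U)\to\Hom_K(HY,U)$, and the claim follows.

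Put $VY=(HY)s$, so that $VX\cong K$. Choose a decomposition of $S$-modules $HY\cong(S\otimes VY)\oplus N$ such that $Ns=0$ and $v\in VY$ corresponds to $s\otimes v$. The inclusion and the projection of the first summand are induced by maps
\[
X\otimes VY\xto{i_Y}Y\xto{p_Y}X\otimes VY\qquad\text{with}\qquad p_Yi_Y=\id.
\]
A linear map $\varphi\colon VY\to VZ$ is induced by $i_Z(\id\otimes\varphi)p_Y$. An automorphism $\varphi$ of $VY$ is induced by the automorphism $i_Y(\id\otimes\varphi)p_Y+(\id-i_Yp_Y)$.

Define $\iota(\varphi)=i_Z(s\otimes\varphi)p_Y$. Then $\iota$ is injective and $V\iota(\varphi)=0$. For $g\colon Z\to Z'$ and $f\colon Y'\to Y$ we have
\[
g\,i_Z(s\otimes\id)=i_{Z'}(s\otimes Vg)\qquad\text{and}\qquad(s\otimes\id)p_Yf=(s\otimes Vf)p_{Y'}.
\]
Indeed, these equations can be checked after applying $H$. Both sides of the first one then send $1\otimes v$ to $Vg(v)$, and both sides of the second one send $y$ to $s\otimes Vf(ys)$. Together they give the remaining property of $\iota$.
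\end{proof}

Recall that a category is \textbf{homotopy finite} if it is equivalent to a finite skeletal category without non-identity endomorphisms.

\begin{thm}\label{thm:exotic}
There is a strong stable derivator $\D$ such that, for every non-empty homotopy finite category $A$, the category $\D(A)$ admits a triangulation whose suspension is not isomorphic to $\Sigma$.
\end{thm}
\begin{proof}
First fix a connected, finite, skeletal category $A$ without non-identity endomorphisms, and let $\Lambda=KA$ be its category algebra. The center of $\Lambda$ is $K$. Both $\Lambda$ and $\Lambda^e=\Lambda\otimes_K\Lambda\op$ are finite-dimensional and of finite global dimension. Write $(-)^\ast$ for the $K$-dual, and let $G$ be a bounded complex of finitely generated projective bimodules representing
\[
(\Lambda^e)^\ast\otimes^{\mathbf L}_{\Lambda^e}\Lambda\cong\Lambda^\ast\otimes^{\mathbf L}_\Lambda\Lambda^\ast.
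\]
The derived tensor product with $\Lambda^\ast$ is an autoequivalence of the category of perfect complexes \cite[I.4.6]{happel}. Hence $\Lambda\to\Hom_{\Lambda\op}(G,G)$ is a quasi-isomorphism. Moreover, for every vector space $U$ there is a natural isomorphism
\begin{equation}\label{eq:nakayama}
\Hom_{D(\Lambda^e)}(Y,G\otimes U)\cong\Hom_K(\Hom_{D(\Lambda^e)}(\Lambda,Y),U).
\end{equation}
To see this, note that $\Hom_{\Lambda^e}(Y,(\Lambda^e)^\ast\otimes_{\Lambda^e}E\otimes U)\cong\Hom_K(\Hom_{\Lambda^e}(E,Y),U)$ for finitely generated projective $E$, and let $E$ run through a finite resolution of $\Lambda$.

Let $\Gamma=\Lambda\oplus G$ be the dg algebra in which $G$ is a square-zero ideal, and let $\D_\Gamma$ be the derivator of right dg $\Gamma$-modules. As the homotopy derivator of a stable model category, it is strong and stable. Its value $\D_\Gamma(A)$ is the derived category of $\Lambda$-$\Gamma$-bimodules. We verify the hypotheses of Lemma~\ref{lem:spherical} for the bimodule $X=\Gamma$.

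Since $X$ is induced from the $\Lambda$-bimodule $\Lambda$, we have $HY\cong\Hom_{D(\Lambda^e)}(\Lambda,Y)$. In particular, $X$ is compact. By \eqref{eq:nakayama},
\[
\End(X)\cong\Hom_{D(\Lambda^e)}(\Lambda,\Lambda)\oplus\Hom_{D(\Lambda^e)}(\Lambda,G)=K\oplus Ks.
\]
The composite $s^2$ factors through the multiplication $G\otimes_\Lambda G\to\Gamma$ and hence vanishes. Finally, consider the map of $\Lambda$-$\Gamma$-bimodules
\[
\Gamma\otimes U\to\Hom_{\Lambda\op}(\Gamma,G\otimes U),\qquad x\otimes u\mapsto\big(y\mapsto\mathrm{pr}_G(xy)\otimes u\big).
\]
It is the sum of the identity of $G\otimes U$ and the quasi-isomorphism $\Lambda\otimes U\to\Hom_{\Lambda\op}(G,G)\otimes U$. As $\Gamma$ is a bounded complex of projective right $\Lambda$-modules, $X\otimes U$ is thus the derived coinduction of $G\otimes U$. So \eqref{eq:nakayama} gives \eqref{eq:serre}. By Lemma~\ref{lem:spherical} and Proposition~\ref{prop:twist}, $\D_\Gamma(A)$ has a triangulation whose suspension is not $K$-linear.

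Now let $\D$ be the product of the derivators $\D_\Gamma$, taken over the countably many isomorphism classes of categories considered above. It is strong and stable. If $A$ is non-empty and homotopy finite, then by (Der1) the category $\D(A)$ has a direct factor of the kind just treated, corresponding to a connected component of a skeleton of $A$. We use the new triangulation on this factor and the canonical one on the others. The resulting suspension is not $K$-linear, whereas $\Sigma$ is.
\end{proof}

\begin{rmk}
For $A=[1]$ we obtain a non-canonical triangulation on $\D([1])$ which, by Theorem~\ref{thm:rigid}, nevertheless induces the canonical one on $\D(\bbone)$. By the same theorem, none of the triangulations in Theorem~\ref{thm:exotic} is induced from $\D(A\times[1])$. We do not know whether there is a non-empty small category $A$, necessarily not homotopy finite, such that all triangulations on $\D(A)$ are isomorphic for every strong stable derivator $\D$.
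\end{rmk}

\end{document}
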